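\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Relaxation Time of Multicanonical Monte Carlo\\
for the Three-Spin Ising Model on a Sparse Random Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extended-ensemble Monte Carlo methods are designed to cross first-order transitions. We analyse their cost rigorously for the three-spin Ising model on a sparse random network (the Sourlas code). Let there be $N$ spins and $\alpha N$ interactions, a fraction $p<1/2$ of them negative, and put $\lambda=(1-2p)\sqrt\alpha$. For large fixed $\alpha$, the multicanonical relaxation time is $\exp[(\kappa+O(\lambda^{-1/4}))N/\lambda]$ with an explicit constant $\kappa\approx0.026$. No other function of the energy that covers the same window improves this leading term. Parallel and simulated tempering need at least $\exp[(\kappa_0-O(1/\lambda))N]$ with $\kappa_0\approx0.048$, so they are exponentially slower. With the two-dimensional weight $1/D(E,M)$ on a band around the ridge of the density of states, the exponent falls to $O(e^{-40\alpha})N$. The time becomes polynomial once the rare vertices of degree above $30\alpha$ are disconnected. An asymptotic formula for $D(E,M)$ on the band is also obtained.
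\end{abstract}

\section{Introduction}

For spins $x\in\{\pm1\}^N$ with energy $E(x)$ and magnetization $M(x)=\sum_ix_i$, the bivariate and univariate densities of states are
\[
D(E,M)=\#\{x:\ E(x)=E,\ M(x)=M\},\qquad D(E)=\sum_MD(E,M).
\]
Multicanonical Monte Carlo \cite{BN} samples with the weight $1/D(E)$ and so makes the energy histogram flat. At a given energy the magnetization still follows $D(E,M)/D(E)$, which may have several peaks.

Iba and Takahashi \cite{IT} computed these densities for the three-spin model on a sparse random network \cite{Sourlas} with $N=100$. They found a paramagnetic body with two ordered arms, and a multicanonical distribution with three peaks. They inferred that metastability survives, and suggested that the method might have no clear advantage over parallel tempering. They left open the direct comparison, the densities at large $N$, and the efficiency of the weight $1/D(E,M)$.

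Later work on this problem has been either non-rigorous or restricted to models without disorder. Zhou and Liao \cite{ZL} predicted a discontinuous microcanonical transition in the planted $p$-spin model at energies far from the glassy states. Entropic barriers in related models were studied numerically in Refs.~\cite{BRS,SH}. For mean-field Ising and Potts models, Refs.~\cite{MP,BR,Rudzis} prove that tempering can be slow and that flattened ensembles can be fast. In those models the energy is a function of the order parameter, so the barrier of Ref.~\cite{IT} is absent. For disordered models, a small Hessian of the Hamiltonian is known to imply rapid mixing \cite{AJKPV,Wang}. That condition fails at a first-order transition.

In this paper we address the three questions of Ref.~\cite{IT} for networks of large, fixed mean degree. The metastability is real, and we determine its exponent to leading order. The multicanonical method nevertheless has an exponential advantage over tempering, and the bivariate weight has an exponential advantage over both. We know of no earlier proof of a sharp multicanonical exponent for a disordered model.

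\section{Multicanonical Monte Carlo}

Consider the single-spin Metropolis dynamics for a positive distribution $\mu$, with each spin tried at rate one. Write $x^i$ for $x$ with spin $i$ flipped. The relaxation time, in sweeps, is
\[
\tau(\mu)=\sup_f\frac{\Var_\mu f}{\cE_\mu(f)},\qquad
\cE_\mu(f)=\sum_{\{x,x^i\}}\min\{\mu(x),\mu(x^i)\}\,\big(f(x)-f(x^i)\big)^2 .
\]
We write $\tau(w)$ when $\mu$ is proportional to a weight $w$. Two facts follow from the definition. First, if the largest and smallest values of $\mu'/\mu$ differ by a factor $L$, then \cite{HS}
\begin{equation}\label{comp}
\tau(\mu')\le L\,\tau(\mu).
\end{equation}
Second, for any attainable magnetization $M_*$, the indicator of $\{M>M_*\}$ gives
\begin{equation}\label{cut}
\tau(\mu)\ge\frac{\mu(M>M_*)\,\mu(M\le M_*)}{N\,\mu(M=M_*)} .
\end{equation}

For upper bounds we express a multicanonical distribution as a mixture of umbrella distributions \cite{TV,MP}. The next lemma is a form of the decomposition method \cite{MR}.

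\begin{lemma}\label{mix}
Let $\mu=\sum_z\omega_z\nu_z$ be a mixture of $n$ distributions with $\tau(\nu_z)\le2$. Let the indices form a graph in which neighbours satisfy $\sum_x\min\{\nu_z(x),\nu_{z'}(x)\}\ge\eta$. Suppose that each $z$ is joined to a fixed root by a path on which $\omega_{z'}\ge\omega_z/R$. Then $\tau(\mu)\le10n^2R/\eta$.
\end{lemma}

\begin{proof}
Let $f_z$ and $V_z$ be the mean and variance of $f$ under $\nu_z$, and put $V=\sum_z\omega_zV_z$. For neighbours, sum the inequality $(f_z-f_{z'})^2\le2(f-f_z)^2+2(f-f_{z'})^2$ against $\min\{\nu_z,\nu_{z'}\}$. This gives $\eta(f_z-f_{z'})^2\le2V_z+2V_{z'}$. We may take the paths self-avoiding, so Cauchy--Schwarz gives $\omega_z(f_z-f_{\rm root})^2\le4nRV/\eta$. Hence $\Var_\mu f\le(1+4n^2R/\eta)V$. Finally $V\le2\sum_z\omega_z\cE_{\nu_z}(f)\le2\cE_\mu(f)$, because the minimum is superadditive.
\end{proof}

We also need a test for $\tau\le2$. Let $\partial_if$ be half the difference between the values of $f$ at $x_i=1$ and at $x_i=-1$. The Hessian of $H$ is the matrix with entries $\partial_i\partial_jH(x)$ for $i\ne j$ and zero diagonal.

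\begin{lemma}\label{gap}
There is an absolute $\varepsilon>0$ with the following property. Let $\mu\propto e^H$. Suppose that for every $x$ the Hessian $K(x)$ of $H$ has largest eigenvalue at most $1/4$, and that $\sum_jK_{ij}(x)^2\le\varepsilon$ for all $i$. Then $\tau(\mu)\le2$.
\end{lemma}

The proof uses the Bochner method \cite{BCDP} with a two-spin estimate of the kind introduced by Wang \cite{Wang} for pair interactions. Unlike the criterion of Ref.~\cite{AJKPV}, the lemma allows large negative eigenvalues, which umbrella potentials produce.

\begin{proof}
Put $c_i=\mu(x^i)/(\mu(x)+\mu(x^i))$ and $v_i=4c_i(1-c_i)$. The operator $\Pi_if=2x_ic_i\,\partial_if$ subtracts from $f$ its conditional mean given the other spins. It is an orthogonal projection, and $\av{(\Pi_if)^2}=\av{v_i(\partial_if)^2}$.

Condition on all spins but two, so that $\mu\propto\exp(Kx_1x_2+h_1x_1+h_2x_2)$ with $|K|\le\sqrt\varepsilon$. Direct substitution gives
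\[
\rho:=4\mu c_1c_2\propto\frac{e^{-Kx_1x_2}}{\cosh(h_1+Kx_2)\cosh(h_2+Kx_1)} .
\]
Let $S=\sum_x\rho$. Uniformly in $h_1,h_2$, the distribution $\rho/S$ gives $x_1x_2$ the mean $-K+O(K^2)$ and gives each $x_i$ a mean $O(K)$. Moreover
\begin{equation}\label{vv}
\mu v_1v_2=4\rho\,(1-c_1)(1-c_2)=S\mu\,(1+O(K)).
\end{equation}
Write $\partial_1f=f_1+f_{12}x_2$ and $\partial_2f=f_2+f_{12}x_1$. Then
\[
\av{\Pi_1f\,\Pi_2f}=\sum_x\rho\,\big(f_{12}^2+f_1f_2x_1x_2+f_1f_{12}x_2+f_2f_{12}x_1\big).
\]
When $K\av{v_1v_2\,\partial_1f\,\partial_2f}$ is added, the terms $Kf_1f_2$ cancel by \eqref{vv}. The sum is
\[
S\Big[f_{12}^2+O(K)\,|f_{12}|\big(|f_{12}|+|f_1|+|f_2|\big)+O(K^2)|f_1f_2|\Big]
\ge S\Big[\tfrac12f_{12}^2-CK^2(f_1^2+f_2^2)\Big].
\]
By \eqref{vv} again, $Sf_i^2\le C\av{v_i(\partial_if)^2}+2Sf_{12}^2$. For small $\varepsilon$ we obtain
\[
\av{\Pi_1f\,\Pi_2f}\ge-K\av{v_1v_2\,\partial_1f\,\partial_2f}-CK^2\av{v_1(\partial_1f)^2+v_2(\partial_2f)^2}.
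\]
Now average over the other spins and sum over ordered pairs. With $\mathcal D=\sum_i\av{(\Pi_if)^2}$, and since $v_i\le1$,
\[
\Big\langle\Big(\sum_i\Pi_if\Big)^2\Big\rangle\ge\big(1-\tfrac14-2C\varepsilon\big)\mathcal D\ge\tfrac12\mathcal D .
\]
So every nonzero eigenvalue of $\sum_i\Pi_i$ is at least $1/2$. Therefore $\Var_\mu f\le2\mathcal D\le2\cE_\mu(f)$.
\end{proof}

\section{Ising model with three-spin interactions}

\subsection{Model and results}

The network $G$ has $I=\lfloor\alpha N\rfloor$ edges. Each is a triple of distinct vertices, chosen uniformly and independently. A fixed set of $\lfloor pI\rfloor$ edges has $J=-1$ and the others have $J=1$. With the sign convention of Ref.~\cite{IT},
\[
E(x)=\sum_{(ijk)\in G}J_{ijk}x_ix_jx_k,\qquad P_\beta(x)\propto e^{\beta E(x)} .
\]
Let $G^\circ$ be $G$ without the edges that contain a vertex of degree above $30\alpha$, and let $E^\circ$ be its energy. \emph{All results hold for both networks}; $E$ and $D$ refer to the one being simulated. Let $r$ be the number of its edges outside $G^\circ$. Then $r=0$ for $G^\circ$, and we shall see that $r\le e^{-40\alpha}N$ for $G$. We consider only values of $E$ and $M$ with the parities of the number of edges and of $N$, respectively.

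Put $\theta=1-2p$ and $\lambda=\theta\sqrt\alpha$, and define
\[
m=\frac MN,\qquad u=\frac{E}{N\sqrt\alpha},\qquad a=u-\lambda m^3,\qquad\sigma^2=1-m^6,
\]
\[
\varphi(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).
\]
The variables $u^\circ$ and $a^\circ$ are formed in the same way from $E^\circ$.

Throughout, $p<1/2$ and $m_+\in(0,1)$ are fixed, and $\alpha$ is a sufficiently large constant. Statements hold with probability tending to one over the network as $N\to\infty$. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $p$ and $m_+$. Those in $O_\alpha(\cdot)$ may also depend on $\alpha$. Terms that vanish as $N\to\infty$ are absorbed in errors such as $O(e^{-\alpha})$.

Let $b_1=c_0/\log\alpha$ with a small constant $c_0>0$, and define the band
\[
\cB=\big\{(E,M):\ |m|\le m_+,\ \ |a|\le\tfrac14(1-m_+^6)\,b_1\big\}.
\]
Its centre line $a=0$ runs through the body and along both arms.

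\begin{theorem}[Density of states]\label{T1}
Uniformly on $\cB$,
\[
\frac1N\log D(E,M)=\log2-\varphi(m)-\frac{a^2}{2(1-m^6)}+O\big(|a|^3+e^{-\alpha}\big).
\]
\end{theorem}

Take the energy window $0\le u\le u_+:=\lambda m_+^3$. The ideal multicanonical weight $w_1(E)$ equals $1/D(E)$ in the window, and outside it keeps its value at the nearer end. Let $t_*\approx0.544$ be the real root of $t^3+t^2+t=1$, and put
\[
Q(t)=t^2(1-t)^2(t^2+2t+3),\qquad\kappa=\frac{Q(t_*)}{6\sqrt3}\approx0.026 .
\]
Since $Q'(t)=6t(t-1)(t^3+t^2+t-1)$, the point $t_*$ maximizes $Q$ on $[0,1]$.

\begin{theorem}[Weights depending on the energy]\label{T2}
We have
\[
\frac1N\log\tau(w_1)=\frac\kappa\lambda+O(\lambda^{-5/4}).
\]
The lower bound holds for every positive weight $w(E)$ under which each end of the window has probability at least $\exp(-N\lambda^{-5/4})$.
\end{theorem}

Let $k_c$ be the minimum of $\varphi(m)/m^3$ on $(0,1]$, attained at $m_c\approx0.95$. Let $\kappa_0\approx0.048$ be the maximum of $\varphi(m)-k_cm^3$ on $[0,m_c]$, attained at $m_b$. It is positive because $\varphi(m)\ge m^2/2$. Let $M_b$ be a magnetization nearest to $Nm_b$.

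\begin{theorem}[Tempering]\label{T3}
For all $\beta\ge0$,
\begin{equation}\label{canon}
P_\beta(M=M_b)\le\exp[-N(\kappa_0-C/\lambda)].
\end{equation}
Take a ladder of polynomially many inverse temperatures with spacing $o(1)$, running from $0$ to a value at which $P_\beta(M>M_b)\ge1/2$. Then parallel tempering with single-spin updates has relaxation time at least $\exp[N(\kappa_0-O(1/\lambda))]$. So does simulated tempering, if every rung has probability $e^{-o(N)}$.
\end{theorem}

For the bivariate weight, let $h_1=1+\artanh m_+$. On the box $|b|\le b_1$, $|h|\le h_1$ define
\begin{equation}\label{tilt}
\nu_{b,h}(x)=\frac{e^{N(ba^\circ(x)+hm(x))}}{Z(b,h)},\qquad
\tilde D(E,M)=\min_{\rm box}Z(b,h)\,e^{-N(ba+hm)},
\end{equation}
where $Z(b,h)$ normalizes $\nu_{b,h}$. Let $w_2$ equal $1/D(E,M)$ on $\cB$ and $1/\tilde D(E,M)$ elsewhere. Its histogram is exactly flat on $\cB$.

\begin{theorem}[Bivariate weight]\label{T4}
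There is an absolute constant $C_0$ such that $\tau(w_2)\le N^{C_0}e^{C_0r}$. In particular the relaxation time on $G^\circ$ is polynomial. On $G^\circ$, a randomized algorithm estimates $\tilde D$, and $D$ at any point of $\cB$, to relative error $\epsilon$ in time polynomial in $N$ and $1/\epsilon$.
\end{theorem}

\subsection{Estimates on the network}

The degrees in $G$ are asymptotically Poisson with mean $3\alpha$. Such a variable is at least $30\alpha$ with probability at most $e^{-42\alpha}$. By the law of large numbers, $G$ and $G^\circ$ therefore differ in at most $e^{-40\alpha}N$ edges.

\begin{lemma}\label{stat}
\emph{(i)} For all $(E,M)$,
\begin{equation}\label{first}
N^{-1}\log D(E,M)\le\log2-\varphi(m)-a^2/2+e^{-\alpha}.
\end{equation}
In particular $|a(x)|\le2$ and $|a^\circ(x)|\le2$ for all $x$.

\emph{(ii)} Let $Z_M(b)=\sum_{x:M(x)=M}e^{Nba^\circ(x)}$. For all $M$ and $|b|\le1$,
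\begin{equation}\label{slice}
N^{-1}\log Z_M(b)=\log2-\varphi(m)+\sigma^2b^2/2+O(|b|^3+e^{-\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
Passing between $G$ and $G^\circ$ changes $a(x)$ by at most $e^{-40\alpha}$, so we may work on $G$.

(i) For fixed $x$, the energy is a sum of $I$ independent signs, with total mean $\theta\alpha Nm^3+O_\alpha(1)$. By Hoeffding's inequality it takes a given value with probability at most $\exp(-Na^2/2+O_\alpha(1))$. Apply Markov's inequality to each of the $O_\alpha(N^2)$ pairs $(E,M)$.

(ii) Put $\beta=b/\sqrt\alpha$. An edge contributes the factor $\cosh\beta+Jm^3\sinh\beta+O(1/N)$ to the mean of $e^{\beta E(x)}$. Expanding its logarithm shows that $N^{-1}\log\mathbb EZ_M$ has the form \eqref{slice}.

Take two configurations of magnetization $M$ with overlap $q=N^{-1}\sum_ix_ix_i'$. The factor of one edge in the second moment, divided by the square of its factor in the first, is
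\[
1+\frac{(q^3-m^6)\sinh^2\beta}{(\cosh\beta+Jm^3\sinh\beta)^2}+O(1/N)\le\exp\big(C\beta^2|q-m^2|+O(1/N)\big).
\]
For a uniformly chosen pair, the hypergeometric tail bound gives $\Pr(|q-m^2|\ge t)\le2e^{-Nt^2/8}$. Hence $\mathbb EZ_M^2\le(\mathbb EZ_M)^2e^{Cb^4N+o(N)}$. By the Paley--Zygmund inequality, $Z_M\ge\frac12\mathbb EZ_M$ with probability at least $e^{-Cb^4N-o(N)}$.

We combine this with concentration, as in Ref.~\cite{Frieze}. One edge changes $\log Z_M$ by at most $2|\beta|$, so
\[
\Pr\big(|\log Z_M-\mathbb E\log Z_M|\ge t\big)\le2e^{-t^2/(2b^2N)}.
\]
The two bounds force $\mathbb E\log Z_M\ge\log\mathbb EZ_M-C|b|^3N-o(N)$. Jensen's inequality gives $\mathbb E\log Z_M\le\log\mathbb EZ_M$. Finally take $t=N^{2/3}$, and a union bound over $M$ and over a grid of spacing $1/N$ in $b$.
\end{proof}

\begin{lemma}\label{hess}
For every $x$, the Hessian of $Na^\circ(x)$ has operator norm at most $C\log\alpha$.
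\end{lemma}

\begin{proof}
Multiplying this Hessian by $\sqrt\alpha$ gives the matrix
\[
A_{ij}(x)=\partial_i\partial_jE^\circ(x)-6\theta\alpha\,(M-x_i-x_j)/N^2\qquad(i\ne j).
\]
Its rows have $\ell^1$ norm at most $66\alpha$. We use Lemma 3.3 of Bilu and Linial \cite{BL}. It states that a symmetric matrix with zero diagonal, with rows of $\ell^1$ norm at most $d$, and with $|1_S^{\sf T}A1_T|\le\gamma\sqrt{|S||T|}$ for all disjoint $S,T$, has norm $O(\gamma(1+\log(d/\gamma)))$.

So let $S,T$ be disjoint with sizes $1\le s\le t$, and put $k=\sqrt{\alpha st}$. It suffices to prove $|1_S^{\sf T}A1_T|\le Ck$. Let $X$ count the edges of $G$ that meet both sets. It is binomial with mean at most $7k^2/N$, and each such edge contributes at most $2$ in absolute value. Let $L$ be a large constant. There are three cases.

If $t\ge\alpha s$, the row bound gives $66\alpha s\le66k$.

If $t<\alpha s$ and $k\le N$, then $t\le k$, and the second term of $A$ contributes at most $6k$. The Chernoff bound gives $\Pr(X\ge Lk)\le(eN/k)^{-Lk}$. There are at most $(eN/k)^{2k}$ pairs of sets of these sizes. A union bound over sets and sizes therefore gives $X<Lk$ for all of them, and this event does not involve $x$.

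If $k>N$, replace $E^\circ$ by the energy of $G$, at a cost of at most $2N\le2k$. For fixed $x,S,T$, the quantity is then a sum of independent bounded terms, with mean $O_\alpha(1)$ and variance at most $28k^2/N$. By Bernstein's inequality it deviates by more than $Lk$ with probability at most $7^{-N}$. There are at most $6^N$ triples $(x,S,T)$.
\end{proof}

The squared Euclidean norm of a row is at most the squared operator norm. For small $c_0$, Lemmas \ref{gap} and \ref{hess} thus give
\begin{equation}\label{fast}
\tau(\nu_{b,h})\le2\qquad\text{throughout the box.}
\end{equation}
The subtraction of $\lambda m^3$ in $a^\circ$ has removed the mean-field term that causes the transition.

\subsection{Density of states and the bivariate weight}

\begin{lemma}\label{local}
On $\cB$, the minimum in \eqref{tilt} is attained in the interior of the box, and
\begin{gather}
N^{-1}\log\tilde D=\log2-\varphi(m)-a^2/(2\sigma^2)+O(|a|^3+e^{-\alpha}),\label{Dt}\\
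N^{-17}e^{-2r}\le D/\tilde D\le e^r.\label{DD}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The minimum.} Let $f(b,h)=N^{-1}\log Z(b,h)-ba-hm$. We claim that
\begin{equation}\label{minh}
\min_{|h|\le h_1}f(b,h)=\log2-\varphi(m)+\sigma^2b^2/2-ba+O(|b|^3+e^{-\alpha}).
\end{equation}
For the lower bound, keep only the slice $M$ in $Z$ and use \eqref{slice}. For the upper bound, take $h=\artanh m$. Since $\varphi''\ge1$, the exponent of a slice $m'$ exceeds that of the slice $m$ by at most $3b^2|m'-m|-(m'-m)^2/2\le Cb^4$, up to the error in \eqref{slice}.

Now $f(0,\artanh m)=\log2-\varphi(m)$. On the sides $|b|=b_1$, the function $f$ exceeds this by at least $\sigma^2b_1^2/4-O(b_1^3)>0$. On the sides $|h|=h_1$ it exceeds it by $c-O(b_1)>0$, because $f\ge\log(2\cosh h)-hm-O(b_1)$. So the minimum is interior. In \eqref{minh}, the terms depending on $b$ have a nonnegative sum when $|b|\ge4|a|/\sigma^2$. For smaller $|b|$ the cubic error is $O(|a|^3)$. This proves \eqref{Dt}.

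\emph{Reduction to a local probability.} Let $\nu$ be the distribution \eqref{tilt} at the minimum. Under $\nu$, the means of $a^\circ(x)$ and $m(x)$ are exactly $a$ and $m$. Each state counted by $D(E,M)$ has probability between $e^{-r}/\tilde D$ and $e^r/\tilde D$. This gives the upper bound in \eqref{DD}. The lower bound will follow from
\begin{equation}\label{hit}
\nu\big(E(x)=E,\ M(x)=M\big)\ge N^{-17}e^{-r}.
\end{equation}

\emph{Cells.} Asymptotically, $G$ has $e^{-3\alpha}N$ isolated vertices and $(1-p)\alpha e^{-9\alpha}N$ isolated positive edges. Form $n=\lceil e^{-10\alpha}N\rceil$ disjoint cells, each made of one such vertex and one such edge. A cell has $16$ states $\xi$. The differences between their contributions to $(E,M)$ generate the lattice $2\mathbb Z\times2\mathbb Z$. Let $W$ be the total contribution of the cells, and let $x'$ denote the remaining spins.

We have $\nu\propto\exp(bE^\circ(x)/\sqrt\alpha+F(M(x)))$ for a function $F$ with $|F'|\le C\sqrt\alpha$ and $F''=O_\alpha(1/N)$. Linearizing $F$ at the target $M$ gives
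\begin{equation}\label{lin}
\nu(x)=\Omega(x')\prod_{l=1}^n\gamma(\xi_l)\,\exp\big[O_\alpha\big((M(x)-M)^2/N\big)\big].
\end{equation}
Here $\gamma$ is a probability distribution on the cell states, and each of its values is at least $e^{-\alpha}$. Let $\bar W$ be the mean of $W$ under $\gamma^{\otimes n}$.

A spin flip changes $Na^\circ$, $M(x)$ and $W$ by $O_\alpha(1)$. By \eqref{fast}, their variances under $\nu$ are $O_\alpha(N)$. Given all other spins, the law of one cell differs from $\gamma$ by $O_\alpha((|M(x)-M|+1)/N)$. Hence the mean of $W$ under $\nu$ is $\bar W+O_\alpha(\sqrt N)$.

By Chebyshev's inequality, with probability at least $1/2$ the three differences $E^\circ(x)-E$, $M(x)-M$ and $W-\bar W$ are all $O_\alpha(\sqrt N)$. Let $\mathcal X$ be the set of $x'$ that occur in this event. By \eqref{lin}, $\sum_{\mathcal X}\Omega(x')$ is bounded below by a positive constant depending on $\alpha$.

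\emph{Hitting the target.} Fix $x'\in\mathcal X$. The value of $W$ that produces exactly $(E,M)$ has the correct parities, and it lies within $t=r+O_\alpha(\sqrt N)$ of $\bar W$. It is realized by occupation numbers $n_\xi=n\gamma(\xi)+O(t)$: round $n\gamma$ to integers, and then move $O(t)$ cells between states. These numbers are positive because $r\le e^{-30\alpha}n$.

Under $\gamma^{\otimes n}$, these occupation numbers have probability at least $(n+1)^{-16}e^{-n\Delta}$, where $\Delta$ is the relative entropy of $(n_\xi/n)$ with respect to $\gamma$ \cite[Theorem 11.1.4]{CT}. Bounding $\Delta$ by the $\chi^2$ distance gives
\[
n\Delta\le Ce^\alpha t^2/n\le r+O_\alpha(1).
\]
The last factor in \eqref{lin} equals one on the target. Summing over $\mathcal X$ proves \eqref{hit}.
\end{proof}

Theorem \ref{T1} follows from \eqref{Dt} and \eqref{DD}.

\begin{proof}[Proof of Theorem \ref{T4}]
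Place a grid of spacing $1/N$ in the box. It has $O(N^2)$ points, and the distributions at neighbouring points have ratio $e^{O_\alpha(1)}$. By \eqref{fast} and Lemma \ref{mix} with $R=1$, their uniform mixture has relaxation time $O_\alpha(N^4)$. Compare the sum over the grid with its largest term. This shows that the mixture is proportional to $1/\tilde D(E(x),M(x))$ up to a factor $N^3e^r$. Now \eqref{DD} and \eqref{comp} give the bound on $\tau(w_2)$.

By \eqref{fast}, and since $\nu_{b,h}(x)\ge e^{-O_\alpha(N)}$, each $\nu_{b,h}$ can be sampled in polynomial time. The ratio of two neighbouring values of $Z$ is the mean of a variable bounded above and below by positive constants. Multiplying estimates of these ratios, starting from $Z(0,0)=2^N$, gives $Z$ on the grid. A grid of spacing $c\epsilon/N$ gives $\tilde D$ to relative error $\epsilon$.

On $G^\circ$, a point of $\cB$ has probability $D(E,M)e^{N(ba+hm)}/Z(b,h)$ under $\nu_{b,h}$. At the estimated minimizer this is at least $N^{-18}$, by \eqref{DD}. Its observed frequency in polynomially many samples therefore gives $D(E,M)$.
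\end{proof}

\subsection{Weights depending on the energy}

This subsection proves Theorem \ref{T2}.

\paragraph{The ideal weight.} Define
\[
g(u)=\min_{0\le m\le1}\Big[\varphi(m)+\tfrac12(u-\lambda m^3)_+^2\Big]\quad(u\le u_+),\qquad g(u)=g(u_+)\quad(u>u_+).
\]
The function $g$ is nondecreasing and vanishes for $u\le0$. The function $g(u)-u^2/2$ is a minimum of concave functions, so it is concave. Also
\begin{equation}\label{gle}
g(u)\le\varphi(m)+\tfrac12(u-\lambda m^3)^2\qquad\text{for all }u\text{ and }|m|\le1 .
\end{equation}
For negative $m$, this follows by choosing $0$ in the minimum.

For $0\le u\le u_+$, let $m_u$ be a minimizer and put $s=u-\lambda m_u^3$. Then $s\ge0$, since $\varphi$ increases on $[0,1]$, and so $m_u\le m_+$. We claim that
\begin{equation}\label{sb}
\lambda m_us\le C,\qquad s\le C\lambda^{-1/2}.
\end{equation}
If $m_u>0$, stationarity reads $3\lambda m_u^2s=\artanh m_u$. This gives the first bound, and also the second when $m_u\ge\lambda^{-1/2}$. Otherwise, compare with $m=(u/\lambda)^{1/3}$ and use $\varphi(m)\le m^2$. We get $s^2/2\le\lambda^{-1}+(s/\lambda)^{2/3}$, which gives the second bound.

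By \eqref{sb}, $g$ is Lipschitz with constant $b_0=C\lambda^{-1/2}$. Bound $D(E)$ from above by \eqref{first} and \eqref{gle}, and from below by Theorem \ref{T1} at $m=m_u$. Since $s^2m_u^6=O(\lambda^{-2})$,
\begin{equation}\label{DE}
N^{-1}\log D(E)=\log2-g(u)+O(\lambda^{-3/2})\qquad(0\le u\le u_+).
\end{equation}
The upper bound in \eqref{DE} holds for all $u$. Thus $w_1=2^{-N}\exp[Ng(u)+O(N\lambda^{-3/2})]$ for all $E$. It follows that each end of the window has probability at least $\exp[-O(N\lambda^{-3/2})]$ under $w_1$.

\paragraph{The scaled landscape.} Put $m=y\lambda^{-1/2}$ and $u=v\lambda^{-1/2}$. For bounded $y$,
\[
\lambda\big[\varphi(m)+\tfrac12(u-\lambda m^3)^2\big]=\Phi(v,y)+O(1/\lambda),\qquad
\Phi(v,y)=\tfrac12y^2+\tfrac12(v-y^3)^2 .
\]
The error is nonnegative for all $y$ and does not depend on $v$. Let $v(y)=y^3+1/(3y)$, $y_c=3^{-1/4}$ and $v_c=v(y_c)$. Expanding both sides verifies the identity
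\begin{equation}\label{id}
\Phi(v(y),ty)-\Phi(v(y),y)=\frac{y^2}6\,Q(t)+\frac{y^2}2\Big(y^4-\frac13\Big)(t^3-1)^2 .
\end{equation}
So every $y\ge y_c$ minimizes $\Phi(v(y),\cdot)$. At $v=v_c$ there are two equal minima, at $0$ and $y_c$. Between them is a barrier of height $\kappa$, at $y_*=t_*y_c$.

\paragraph{Lower bound.} Let $M_*$ be a magnetization nearest to $Ny_*\lambda^{-1/2}$. For $0\le u\le u_+$, the bounds \eqref{first}, \eqref{gle} and \eqref{DE} give
\[
\frac\lambda N\log\frac{D(E)}{D(E,M_*)}\ge\max_{y\in\{0,y_c\}}\big[\Phi(v,y_*)-\Phi(v,y)\big]-O(\lambda^{-1/2}).
\]
Both expressions in the maximum are affine in $v$. One decreases and the other increases, and both equal $\kappa$ at $v_c$. So the maximum is at least $\kappa$ for every $v$.

The resulting bound also holds for $-u_+\le u<0$. Indeed $D(E)=D(-E)$, while the bound \eqref{first} on $D(E,M_*)$ is smaller at $u$ than at $|u|$. For $|u|>u_+$ we have $D(E,M_*)=0$, because $|a|\le2$. Consequently every distribution $\mu\propto w(E)$ satisfies
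\[
\mu(M=M_*)\le\max_E\frac{D(E,M_*)}{D(E)}\le\exp\big[-N\big(\kappa/\lambda-O(\lambda^{-3/2})\big)\big].
\]
At the upper end of the window all states have $M>M_*$, again because $|a|\le2$. At the lower end, Theorem \ref{T1} shows that a fraction $\exp[-O(e^{-\alpha}N)]$ of the states have $|M|\le1$. Now \eqref{cut} gives the lower bound, both for $w_1$ and for the other weights in the theorem.

\paragraph{Upper bound: umbrellas.} By \eqref{comp} and \eqref{DE}, it suffices to treat the weight $e^{Ng(u^\circ(x))}$. Let $z=(a_0,m_0)$ range over the grid of spacing $1/N$ in $[-3,3]\times[-1,1]$. Define
\[
T_z(x)=\exp\Big[-\psi\big(Na^\circ(x)-Na_0\big)-N^{-3/4}\big(M(x)-Nm_0\big)^2\Big],\qquad
\psi(t)=b_0\sqrt{t^2+N^{3/2}},
\]
and let $\nu_z\propto T_z$.

We have $|\psi'|\le b_0$, $0\le\psi''\le N^{-3/4}$ and $\psi'''=O(N^{-3/2})$. Put $X=Na^\circ$. By Taylor's formula, the Hessian of $\log T_z$ has entries
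\[
-\psi'\,\partial_i\partial_jX-\psi''\,\partial_iX\,\partial_jX-2N^{-3/4}
+O_\alpha\big(N^{-3/4}|\partial_i\partial_jX|+N^{-3/2}\big).
\]
The first matrix has norm at most $Cb_0\log\alpha$, which is small. The second and third become negative semidefinite when diagonal entries of size $O_\alpha(N^{-3/4})$ are restored. Their rows have squared norm $O_\alpha(N^{-1/2})$. The error matrix has norm $O_\alpha(N^{-1/2})$. So Lemma \ref{gap} gives $\tau(\nu_z)\le2$. Neighbours on the grid have ratio $e^{O(N^{1/4})}$.

Since $g$ is $b_0$-Lipschitz and $\psi(t)\ge b_0|t|$,
\[
\sum_ze^{Ng(a_0+\lambda m_0^3)}\,T_z(x)=e^{Ng(u^\circ(x))+o(N)} .
\]
Here the grid point nearest to $(a^\circ(x),m(x))$ gives the lower bound, and no term exceeds $\exp[Ng(u^\circ(x))+O_\alpha(N^{3/4})]$. It remains to bound the relaxation time of the mixture with weights $\omega_z\propto e^{Ng(a_0+\lambda m_0^3)}\sum_xT_z(x)$.

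\paragraph{Upper bound: mixture weights.} Put
\[
\chi(a,m)=\max_{|b|\le b_0}\big(ba-\sigma^2b^2/2\big),\qquad
\Lambda(a,m)=g(a+\lambda m^3)-\varphi(m)-\chi(a,m).
\]
We claim that
\begin{equation}\label{om}
\omega_z\propto\exp\big[N\Lambda(z)+O(N\lambda^{-5/4})\big].
\end{equation}
Slices with $|M-Nm_0|>N^{0.9}$ contribute negligibly to $\sum_xT_z(x)$. Let $b$ attain the maximum in $\chi(a_0,m_0)$. The upper bound in \eqref{om} follows from \eqref{slice} and $-b_0|a^\circ-a_0|\le b(a^\circ-a_0)$.

For the lower bound, take a slice nearest to $Nm_0$, weighted by $e^{Nba^\circ}$, and put $\delta=b_0^{3/2}$. The Chernoff bound, with \eqref{slice} at $b$ and $b\pm\delta$, shows that at least half of the weight has $|a^\circ-\sigma^2b|\le C\delta$. Optimality of $b$ means that $b_0|a_0-\sigma^2b|=b(a_0-\sigma^2b)$. On this half of the weight, therefore,
\[
-b_0|a^\circ-a_0|\ge b(a^\circ-a_0)-2Cb_0\delta .
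\]
Since $b_0\delta=O(\lambda^{-5/4})$, this proves \eqref{om}.

\paragraph{Upper bound: paths.} Fix $m$. For $|a|\le\sigma^2b_0$ we have $\chi=a^2/(2\sigma^2)$. There $\Lambda$ is concave in $a$, because $g(u)-u^2/2$ is concave and $\sigma\le1$. Outside this interval $\chi$ has slope $\pm b_0$, so $\Lambda$ is nonincreasing in $|a|$. Thus $\Lambda(\cdot,m)$ is unimodal, with a maximum in the interval.

Let $U(m)=-\max_a\Lambda(a,m)$. By \eqref{gle}, $U\ge0$. We examine four ranges of $m$, with $L$ a large constant.

\begin{enumerate}
\item For $m\le0$ we have $g(a+\lambda m^3)\le a^2/2$. The maximum is at $a=0$, and $U(m)=\varphi(m)$.

\item For $m\ge m_+$ the maximum is again at $a=0$, and $U(m)=\varphi(m)-g(u_+)$.

\item For $L\lambda^{-1/2}\le m\le m_+$, choose $a=0$ and $u=\lambda m^3$. Then $m-m_u\le s/(\lambda m^2)$, so
\[
U(m)\le\varphi(m)-\varphi(m_u)-\frac{s^2}2\le\frac{Cs}{\lambda m}-\frac{s^2}2\le\frac{C^2}{2\lambda^2m^2}\le\frac\kappa\lambda .
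\]

\item For $m=y\lambda^{-1/2}$ with $0\le y\le L$, choose $v=v(\max\{y,y_c\})$ and $a=(v-y^3)\lambda^{-1/2}$. Since $\chi\le a^2/(2\sigma^2)$, the identity \eqref{id} gives
\[
\lambda U(m)\le\Phi(v,y)-\min_{y'\ge0}\Phi(v,y')+O(1/\lambda)\le\kappa+O(1/\lambda).
\]
\end{enumerate}

Take $(0,0)$ as the root. From any $z$, first move $a_0$ to a maximizer of $\Lambda(\cdot,m_0)$. Then alternately move $m_0$ one step towards $0$ and move $a_0$ to a new maximizer. By unimodality, the moves in $a_0$ do not decrease $\Lambda$, apart from rounding. In the first two ranges $U$ decreases as $m_0$ approaches $[0,m_+]$. So along the whole path
\[
\Lambda\ge\min\{\Lambda(z),\,-\kappa/\lambda-O(\lambda^{-2})\}-o(1).
\]
Since $\Lambda(z)\le0$, Lemma \ref{mix} applies with $n=O(N^2)$, $\eta=e^{-o(N)}$ and $R=\exp[N(\kappa/\lambda+O(\lambda^{-5/4}))]$. This completes the proof of Theorem \ref{T2}. \qed

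\subsection{Tempering}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $k=\beta\theta\alpha$, so that $\beta E/N=k(m^3+a/\lambda)$. Recall that $|a|\le2$. Comparing the slice $M_b$ with a slice $m$ gives, up to rounding,
\[
N^{-1}\log P_\beta(M=M_b)\le\varphi(m)-\varphi(m_b)+k\,(m_b^3-m^3+4/\lambda)+o(1).
\]
Choose $m=0$ if $k\le k_c$, and $m=m_c$ otherwise. In each case the right side is largest at $k=k_c$, where it equals $-\kappa_0+4k_c/\lambda+o(1)$. This proves \eqref{canon}.

For parallel tempering, take as test function the number of replicas with $M>M_b$. Exchanges leave it unchanged, and a spin flip increases it only from a state with $M=M_b$. Its Dirichlet form is thus at most a polynomial factor times the bound \eqref{canon}. Consider the first rung with $P_\beta(M>M_b)\ge1/2$. Adjacent rungs have ratio $e^{o(N)}$, so $P_\beta(M\le M_b)\ge e^{-o(N)}$ there. The replicas are independent in equilibrium, so the variance of the test function is at least $e^{-o(N)}$.

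For simulated tempering, use the indicator of $\{M>M_b\}$. Its Dirichlet form is bounded in the same way. The first and last rungs show that its variance is at least $e^{-o(N)}$.
\end{proof}

\section{Discussion and Future Problems}

The three methods meet different barriers. Tempering must connect the paramagnet to a state with $m\approx m_c$, and this costs a free energy of order $N$. The multicanonical walk can stay at $u\approx v_c\lambda^{-1/2}$, where the paramagnet coexists with a weakly polarized state of magnetization $m\approx y_c\lambda^{-1/2}$. This is the large-$\alpha$ form of the transition predicted in Ref.~\cite{ZL}, and it accounts for a multi-peaked distribution of the kind seen in Ref.~\cite{IT}. The barrier there is only $\kappa N/\lambda$, but no function of $E$ can lower it. A function of $(E,M)$ removes it. Within the range studied, frustration enters the leading exponent only through $\lambda$.

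The results have several limits. They require large $\alpha$, and we have not made the threshold explicit, so they do not cover the values $\alpha=2$ and $5$ simulated in Ref.~\cite{IT}. The band excludes the tips of the arms and the glassy states far from the ridge. Theorem \ref{T1} determines the entropy only up to its error term. On the full Poisson network, Theorem \ref{T4} gives a very small exponent and not a polynomial bound. Methods developed for high-degree vertices in sparse pair models \cite{LMRW} may close this last gap.

It would also be of interest to find the multicanonical exponent exactly at fixed $\alpha$, and to decide how far the band can be widened before glassy states slow the bivariate walk.

\end{document}
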